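\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\nd}{\bar d}

\title{A short proof of the local clique density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Li, Wang and Wang recently determined how few copies of $K_t$ a set of $\alpha n$ vertices can span in an $n$-vertex $K_r$-free graph with at least $\gamma n^2$ edges. We give a short proof of their theorem for all values of the parameters. We keep the given set fixed and redistribute the remaining vertex weight as in the Motzkin--Straus proof of Tur\'an's theorem. This weight ends up on a clique of vertices of maximum degree, and the problem reduces to bounding that degree. The case $t=2$ is proved from first principles. As in the original proof, Reiher's clique density theorem then turns the bound on edges into the bound on larger cliques.
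\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background on global and local clique density}

How many cliques does a given edge density force? Lov\'asz and Simonovits conjectured that the minimum comes from a complete multipartite graph whose parts are equal, apart from one that may be smaller. Reiher proved this in 2016.

\begin{theorem}[Reiher~\cite{Reiher}]\label{thm:reiher}
Let $t\ge2$ and $j\ge1$ be integers, and let $\frac1{j+1}\le\ell\le\frac1j$. A graph with $m$ vertices and at least $\frac12\bigl(1-j\ell^2-(1-j\ell)^2\bigr)m^2$ edges has at least
\[
\left(\binom jt\ell^t+\binom j{t-1}\ell^{t-1}(1-j\ell)\right)m^t
\]
copies of $K_t$.
\end{theorem}

For $t=2$ the conclusion just repeats the hypothesis. Versions in which the density of a larger clique is prescribed were proved by Ma, Wang and Zhu~\cite{MWZ} and by Li, Liu and Zhang~\cite{LLZ}.

Li, Li, Wang and Wang~\cite{LLWW} posed and solved the following local question.

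\begin{problem}[\cite{LLWW}]\label{prob:local}
Suppose that a $K_r$-free graph has $n$ vertices and at least $\gamma n^2$ edges. How many copies of $K_t$ must each set of $\lceil\alpha n\rceil$ vertices span?
\end{problem}

This is a counterpart of Erd\H os' local density problem, which asks how sparse a set of given size one can always find in a $K_r$-free graph; see Keevash and Sudakov~\cite{KS}. The related problem of maximizing the number of edges in a $K_r$-free graph with a prescribed large $K_s$-free set was solved by Li and Lu~\cite{LiLu}.

The solution in~\cite{LLWW} first bounds the size of $K_s$-free sets. It then passes to $(r-1)$-partite graphs, using Zykov symmetrization~\cite{Zykov} outside the given set and a greedy partition into cliques inside it. Finally it normalizes the parts and maximizes a function of three parameters by a case analysis. Our proof needs no reduction to $(r-1)$-partite graphs and no decomposition of the given set, and its only optimization in the last step concerns a quadratic in one variable.

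\subsection{The results}

The theorems in this subsection and the extremal examples are due to Li, Li, Wang and Wang; our contribution is the proof. Throughout, $r$ and $t$ are integers with $2\le t\le r-1$, and $\alpha$ and $\gamma$ are real numbers with $0\le\alpha\le1$ and $0\le\gamma\le\frac{r-2}{2(r-1)}$. For $2\le s\le r$, put
\[
d(s)=\sqrt{\frac{2(s-1)(r-s)}{r-1}\left(\frac{r-2}{2(r-1)}-\gamma\right)},
\qquad a_s=\frac{s-1}{r-1}+d(s).
\]

\begin{theorem}[{\cite[Theorem 1.5]{LLWW}}]\label{thm:indep}
Let $G$ be a $K_r$-free graph with $n$ vertices and at least $\gamma n^2$ edges, and let $2\le s\le r$. Then every $K_s$-free induced subgraph of $G$ has at most $a_sn$ vertices.
\end{theorem}

For $2\le s\le r-1$, put
\[
\rho_s=\frac{1-a_s}{r-s},\qquad b_s=a_s+\rho_s=\frac{s}{r-1}+\frac{r-s-1}{r-s}\,d(s).
\]
The answer $\beta=\beta(r,t,\alpha,\gamma)$ to Problem~\ref{prob:local} depends on the range in which $\alpha$ lies.
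\begin{enumerate}[label=(\Roman*)]
\item If $\alpha\le a_t$, let $\beta=0$.
\item If $t\le s\le r-1$ and $a_s<\alpha\le b_s$, let $L=\frac{a_s}{s-1}$.
\item If $t\le s\le r-2$ and $b_s<\alpha\le a_{s+1}$, let $L$ be the larger root of
\begin{equation}\label{eq:L}
(s-1)L^2+\bigl(\alpha-(s-1)L\bigr)^2+\frac{(1-\alpha)^2}{r-s-1}=1-2\gamma .
\end{equation}
\end{enumerate}
In ranges (II) and (III), let
\[
\beta=\binom{s-1}{t}L^t+\binom{s-1}{t-1}L^{t-1}\bigl(\alpha-(s-1)L\bigr).
\]
These ranges partition $[0,1]$, since $b_s\le a_{s+1}$, the sequence $(a_s)$ is concave, and $a_r=b_{r-1}=1$.

The extremal graphs are complete $(r-1)$-partite with $s-1$ parts of size $Ln$. In range (II) the other parts have size $\rho_sn$. In range (III) the next part has size $(\alpha-(s-1)L)n$, and the rest have size $\frac{(1-\alpha)n}{r-s-1}$. Up to rounding, these graphs have $\gamma n^2$ edges, and the first $s-1$ parts together with $(\alpha-(s-1)L)n$ vertices of the next part span $\beta n^t$ copies of $K_t$. The main theorem says that no graph does better.

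\begin{theorem}[The local clique density theorem {\cite[Theorem 1.6]{LLWW}}]\label{thm:main}
Let $G$ be a $K_r$-free graph with $n$ vertices and at least $\gamma n^2$ edges. Then every set of at least $\alpha n$ vertices of $G$ spans at least $\beta n^t$ copies of $K_t$.
\end{theorem}

The statement in~\cite{LLWW} has $\lfloor\beta n^t\rfloor$ in place of $\beta n^t$. Our proof needs no rounding and no rationality assumptions. The theorem extends asymptotically to other forbidden graphs.

\begin{theorem}[{\cite[Theorem 1.7]{LLWW}}]\label{thm:H}
Let $H$ be a fixed graph of chromatic number $r$, and let $G$ be an $H$-free graph with $n$ vertices and at least $\gamma n^2$ edges. Then every set of at least $\alpha n$ vertices of $G$ spans at least $(\beta-o(1))n^t$ copies of $K_t$, as $n\to\infty$.
\end{theorem}

Our tool is the weight shifting of Motzkin and Straus~\cite{MS}; see F\"uredi and Maleki~\cite{FM} for another adaptation of it to a constrained problem. From~\cite{LLWW} we keep the ideas of symmetrizing only outside the given set, of exploiting large $K_s$-free sets, and of reducing to $t=2$ by Theorem~\ref{thm:reiher}. We use none of the results of that paper. Passing to the common neighborhood of a clique of high-degree vertices is also a classical device; see~\cite{Erdos,BN}. The new point is that a minimizing weighting makes all the relevant degrees equal and maximal, so that a single number controls the whole problem.

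We end the introduction with two remarks on the parameters.
\begin{enumerate}
\item For $2\le s\le r-1$, define
\[
g_s(y)=\frac{y^2}{s-1}+\frac{(1-y)^2}{r-s}
=\frac1{r-1}+\frac{r-1}{(s-1)(r-s)}\left(y-\frac{s-1}{r-1}\right)^2 .
\]
The second expression shows that $a_s$ is the larger root of $g_s(y)=1-2\gamma$.

\item In ranges (II) and (III) we have
\begin{equation}\label{eq:range}
a_s<\alpha\qquad\text{and}\qquad \frac\alpha s\le L<\frac{\alpha}{s-1}.
\end{equation}
In (II) this follows from $\rho_s\le\frac1{r-1}\le L$. In (III), the inequality $1>b_s=1-(r-s-1)\rho_s$ gives $\rho_s>0$, so $a_s<b_s<\alpha$. The left side of~\eqref{eq:L} is smallest at $L=\frac\alpha s$, where it equals $g_{s+1}(\alpha)$. This is at most $1-2\gamma$, because $\frac s{r-1}\le\alpha\le a_{s+1}$. At $L=\frac\alpha{s-1}$ the left side is at least $g_s(\alpha)>1-2\gamma$. So the larger root exists and satisfies~\eqref{eq:range}.

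Equation~\eqref{eq:L} is a rearrangement of equation~(1) of~\cite{LLWW}. The root selected there is at least $\frac{a_{s+1}}s\ge\frac\alpha s$, so it is the larger one, and the two definitions of $\beta$ agree.
\end{enumerate}

\section{Proofs of Theorems~\ref{thm:indep} and~\ref{thm:main}}\label{sec:proof}

Let $G=(V,E)$ be a graph. A \emph{weighting} is a vector $w\in[0,\infty)^V$, and $w(U)=\sum_{v\in U}w_v$ for $U\subseteq V$. The \emph{non-degree} of a vertex $v$ is $\nd_w(v)=w(V\setminus N(v))$; note that it includes the weight of $v$ itself. We work with the quadratic form
\[
Q(w)=\sum_{v\in V}w_v\,\nd_w(v)=w(V)^2-2\sum_{uv\in E}w_uw_v .
\]
For every $z\in\mathbb R^V$,
\begin{equation}\label{eq:expand}
Q(w+z)=Q(w)+2\sum_{v\in V}z_v\,\nd_w(v)+Q(z).
\end{equation}
If $z$ is supported on a clique, then $Q(z)=\sum_vz_v^2$.

\subsection{Shifting weight on top of a fixed weighting}

\begin{lemma}\label{lem:shift}
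Fix a weighting $\sigma$ and a number $\tau\ge0$. Among the weightings $x$ with $x(V)=\tau$, choose one that minimizes $Q(\sigma+x)$ and, subject to this, has the smallest support $K$. Put $w=\sigma+x$ and $p=\min_{v\in V}\nd_w(v)$. Then $K$ is a clique, and $x_u\le\nd_w(u)=p$ for every $u\in K$.
\end{lemma}

\begin{proof}
Let $u\in K$, $v\in V\setminus\{u\}$ and $0<\varepsilon\le x_u$. By~\eqref{eq:expand}, moving weight $\varepsilon$ from $u$ to $v$ changes $Q(w)$ by
\[
2\varepsilon\bigl(\nd_w(v)-\nd_w(u)\bigr)+
\begin{cases}2\varepsilon^2&\text{if }uv\in E,\\ 0&\text{otherwise.}\end{cases}
\]
The change is nonnegative, so letting $\varepsilon\to0$ gives $\nd_w(u)\le\nd_w(v)$. Hence $p=\nd_w(u)\ge w_u\ge x_u$. If $u,v\in K$ were nonadjacent, then taking $\varepsilon=x_u$ would shrink the support without changing $Q(w)$.
\end{proof}

Take $\sigma=0$ and apply the Cauchy--Schwarz inequality on $K$. This gives the Motzkin--Straus inequality~\cite{MS}: every weighting $w$ of a $K_s$-free graph satisfies
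\begin{equation}\label{eq:MS}
Q(w)\ge\frac{w(V)^2}{s-1}.
\end{equation}

\subsection{A lower bound on the minimum non-degree}

\begin{lemma}\label{lem:degree}
Let $G$ be $K_r$-free and let $2\le s\le r-1$. Let $w$ be a weighting with $w(V)=1$ and $Q(w)\le1-2\gamma$, and put $p=\min_{v\in V}\nd_w(v)$. If some $r-s$ vertices of non-degree $p$ form a clique, then $p\ge\rho_s$.
\end{lemma}

\begin{proof}
Let $W$ be the common neighborhood of this clique, and put $y=w(W)$. The non-neighborhoods of the $r-s$ vertices cover $V\setminus W$, so $(r-s)p\ge1-y$. Also $G[W]$ is $K_s$-free. Using $\nd_w(v)\ge p$ outside $W$ and~\eqref{eq:MS} in $G[W]$, we get
\[
1-2\gamma\ge\sum_{v\notin W}w_v\,\nd_w(v)+\sum_{v\in W}w_v\,\nd_w(v)
\ge p(1-y)+\frac{y^2}{s-1}\ge g_s(y).
\]
Thus $y\le a_s$, and so $(r-s)p\ge1-a_s$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
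We may assume that $\alpha$ is in range (II) or (III). Put $k=r-s$, $\rho=\rho_s$ and $\tau=1-\alpha$. Since $a_s=1-k\rho$ and $b_s=1-(k-1)\rho$, we have $\tau<k\rho$ in both ranges, and $\tau<(k-1)\rho$ in range (III).

Let $S\subseteq V$ with $|S|\ge\alpha n$, and let $\sigma$ spread weight $\alpha$ uniformly over $S$. Our aim is the inequality
\begin{equation}\label{eq:goal}
Q(\sigma)\le(s-1)L^2+\bigl(\alpha-(s-1)L\bigr)^2 .
\end{equation}
Take $x$, $K$, $w$ and $p$ from Lemma~\ref{lem:shift}. As $\sigma_v\le\frac1n$ for all $v$, the constant weighting $\frac1n$ is one of the candidates for $\sigma+x$. Hence $Q(w)\le1-2|E|/n^2\le1-2\gamma$. Now~\eqref{eq:expand} with $z=-x$ gives
\[
Q(\sigma)=Q(w)-D\le1-2\gamma-D,\qquad\text{where}\quad D=2p\tau-\sum_{u\in K}x_u^2 .
\]

Let $f(y)=ky^2-(ky-\tau)^2$. In range (II) we have $1-2\gamma=g_s(a_s)=(s-1)L^2+k\rho^2$ and $\alpha-(s-1)L=k\rho-\tau$, so the right side of~\eqref{eq:goal} equals $1-2\gamma-f(\rho)$. In range (III) it equals $1-2\gamma-\frac{\tau^2}{k-1}$, by~\eqref{eq:L}. It therefore suffices to show that
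\begin{equation}\label{eq:D}
D\ge f(\rho)\ \text{ in range (II)},\qquad D\ge\frac{\tau^2}{k-1}\ \text{ in range (III)}.
\end{equation}
If $\tau=0$, then $D=0$ and $f(\rho)\le0$, so~\eqref{eq:D} holds. Assume that $\tau>0$. Since $f'(y)=2k\bigl(\tau-(k-1)y\bigr)$, the function $f$ increases as long as $(k-1)y\le\tau$, and for $k\ge2$ its maximum is $\frac{\tau^2}{k-1}$.

\medskip
\noindent\textbf{Case 1.} \emph{$\tau\le(k-1)p$.}
Here $k\ge2$. As $x_u\le p$ for all $u\in K$, we get $D\ge p\tau\ge\frac{\tau^2}{k-1}\ge f(\rho)$, which proves~\eqref{eq:D} in both ranges.

\medskip
\noindent\textbf{Case 2.} \emph{$\tau>(k-1)p$.}
Since $\tau\le|K|p$, the clique $K$ has at least $k$ vertices, so $p\ge\rho$ by Lemma~\ref{lem:degree}. Hence
\[
(k-1)\rho\le(k-1)p<\tau<k\rho\le kp .
\]
In particular, we are in range (II). By convexity, the sum of the squares of numbers in $[0,p]$ with sum $\tau$ is largest when at most one of them lies strictly between $0$ and $p$. Therefore
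\[
D\ge2p\tau-(k-1)p^2-\bigl(\tau-(k-1)p\bigr)^2=f(p)\ge f(\rho).
\]

\medskip
This proves~\eqref{eq:goal}. Put $\ell=L/\alpha$, so that $\frac1s\le\ell\le\frac1{s-1}$ by~\eqref{eq:range}. Since $Q(\sigma)=\alpha^2\bigl(1-2e(G[S])/|S|^2\bigr)$, inequality~\eqref{eq:goal} says that
\[
e(G[S])\ge\tfrac12\Bigl(1-(s-1)\ell^2-\bigl(1-(s-1)\ell\bigr)^2\Bigr)|S|^2=\frac{\beta(r,2,\alpha,\gamma)}{\alpha^2}\,|S|^2 .
\]
This settles the case $t=2$. For $t\ge3$, Theorem~\ref{thm:reiher} with $j=s-1$ gives at least $\beta\alpha^{-t}|S|^t\ge\beta n^t$ copies of $K_t$ in $G[S]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Since $a_r=1$, we may assume that $s\le r-1$. Let $S$ be a set of $\alpha n>a_sn$ vertices. Then $\beta(r,s,\alpha,\gamma)>0$ by~\eqref{eq:range}, so $G[S]$ contains $K_s$ by Theorem~\ref{thm:main}.
\end{proof}

\section{The extension to \texorpdfstring{$H$}{H}-free graphs}

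The passage to $H$-free graphs is standard. It uses the following consequence of the regularity lemma.

\begin{lemma}[Erd\H os, Frankl and R\"odl~\cite{EFR}]\label{lem:EFR}
Let $H$ have chromatic number $r$, and let $\delta>0$. For all sufficiently large $n$, every $H$-free graph on $n$ vertices can be made $K_r$-free by deleting at most $\delta n^2$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
We may assume that $\beta>0$. Then $\gamma>0$, by Theorem~\ref{thm:main} applied to an edgeless graph. Fix $0<\delta<\gamma$. For large $n$, Lemma~\ref{lem:EFR} gives a $K_r$-free spanning subgraph of $G$ with at least $(\gamma-\delta)n^2$ edges. By Theorem~\ref{thm:main}, every set of at least $\alpha n$ vertices spans at least $\beta(r,t,\alpha,\gamma-\delta)n^t$ copies of $K_t$.

The endpoints $a_s$ and $b_s$ are continuous and nonincreasing in $\gamma$, and ranges (II) and (III) are open on the left and closed on the right. So for small $\delta$, replacing $\gamma$ by $\gamma-\delta$ leaves $\alpha$ in the same range with the same $s$. Within that range $L$ is continuous in $\gamma$. Hence $\beta(r,t,\alpha,\gamma-\delta)\to\beta$ as $\delta\to0$, and the theorem follows.
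\end{proof}

\section{Concluding remarks}

The only outside result in the proof of Theorem~\ref{thm:main} is Reiher's theorem. It enters in the last sentence, only for $t\ge3$, and in the same way as in~\cite{LLWW}. This dependence is inherent in the statement. Indeed, take $\alpha=1$ and let $r$ be sufficiently large, with $r>n$. Then every $n$-vertex graph is $K_r$-free, the number $L$ solves $(s-1)L^2+(1-(s-1)L)^2=1-2\gamma$, and Theorem~\ref{thm:main} becomes Theorem~\ref{thm:reiher}. Any proof for all $t$ must therefore either quote Reiher's theorem or reprove it.

Li, Li, Wang and Wang also suggest looking for a local version of the clique-to-clique density theorem of~\cite{MWZ,LLZ}. The first step of our argument carries over, since the weighted number of cliques of any fixed order changes linearly when weight moves between two nonadjacent vertices. We have not obtained analogues of Lemma~\ref{lem:degree} and of~\eqref{eq:D} in that setting.

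\end{document}
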